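\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IA}{\mathbb{IA}_\infty}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\operatorname{wt}}

\title{\large\bf CORRELATION KERNELS AND EXTREMAL MEASURES FOR INTERLACING ARRAYS IN INHOMOGENEOUS SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis computed the correlation kernel $\mathfrak K_f$ of push-block dynamics on interlacing arrays in an environment $\ba=(a_x)$, under restrictions on $\ba$ and on the symbol $f$. We remove these restrictions. For every non-explosive environment we find exactly which symbols give the kernel of a random array, and we show that the dynamics act on these arrays by multiplication of symbols. We then prove that their laws are precisely the extremal coherent measures on the inhomogeneous Gelfand--Tsetlin graph if and only if $\sum_x\min(a_x,a_x^{-1})=\infty$. This covers every environment bounded away from $0$ and $\infty$, and so solves a problem posed by Assiotis. For every non-constant such environment the boundary is strictly larger than was expected.
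\end{abstract}

\section{Introduction}

This paper is about random interlacing arrays whose particles move in an inhomogeneous environment $\ba=(a_x)_{x\ge0}$. Our starting point is the first main theorem of Assiotis \cite[Theorem 2.9]{A}. It says that Bernoulli, geometric and continuous-time push-block dynamics, run from the fully-packed array, produce a determinantal point process with an explicit kernel $\mathfrak K_f$. The symbol $f$ has one factor for each step. The theorem assumes that $0<\inf\ba\le\sup\ba<\infty$, and that each geometric parameter satisfies
\begin{equation}\label{old}
\beta<(\sup\ba-\inf\ba)^{-1}.
\end{equation}
The resulting laws are coherent measures on an inhomogeneous Gelfand--Tsetlin graph $\mathbf{GT}_+(\ba)$. The classification of all extremal coherent measures is posed as an open problem in \cite[Section 2.5]{A}. It is suggested there that, for generic $\ba$ and with \eqref{old} dropped, the dynamics and their limits account for all of them.

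Our contributions are as follows.
\begin{itemize}
\item We determine all holomorphic symbols $f$ for which $\mathfrak K_f$ is the kernel of a random array. They form an explicit set $\Omega(\ba)$. The only assumption is $\sum_xa_x^{-1}=\infty$, without which the dynamics explode.
\item We prove the kernel formula for the dynamics with arbitrary geometric parameters, started from any of these random arrays.
\item We show that $\Omega(\ba)$ is the boundary of $\mathbf{GT}_+(\ba)$ exactly when $\sum_x\min(a_x,a_x^{-1})=\infty$. In particular we solve the problem of \cite{A} for all environments considered there. The answer contains measures of a new kind, in which certain sites with large $a_x$ are empty on all high levels.
\end{itemize}
When $\sum_x\min(a_x,a_x^{-1})<\infty$ we prove that this description fails, but we do not determine the boundary. That regime lies outside the setting of \cite{A}.

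\section{Models and results}

\subsection{Notation and terminology}

Throughout, $\ba=(a_x)_{x\in\mathbb Z_+}$ is a sequence of positive numbers and $p_x(w)=\prod_{k<x}(1-w/a_k)$. Let $\IA$ be the set of arrays $(x_i^{(n)})_{1\le i\le n}$ of non-negative integers satisfying
\[
x_i^{(n+1)}\le x_i^{(n)}<x_{i+1}^{(n+1)}.
\]
We view $x_i^{(n)}$ as the site of a particle on level $n$, and write $\bx^{(n)}$ for the whole level. The fully-packed array is $x_i^{(n)}=i-1$.

Let $\mathsf{Hol}$ be the set of germs of holomorphic functions along $[0,\infty)$. We write $\mathsf C$ for a thin positively oriented contour around a segment $[0,A]$ containing every $a_k$ that occurs in the integrand, and $\mathsf C_0$ for a sufficiently small circle around $0$. For $f\in\mathsf{Hol}$ put
\[
\T_f(x,y)=-\frac1{a_y}\frac1{2\pi\ii}\oint_{\mathsf C}\frac{p_x(w)f(w)}{p_{y+1}(w)}\,dw .
\]
If moreover $f(0)=1$, put
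\begin{align*}
\mathfrak K_f[(n_1,x_1);(n_2,x_2)]={}&\mathbf 1_{n_2>n_1}\frac1{a_{x_1}}\frac1{2\pi\ii}\oint_{\mathsf C}\frac{p_{x_2}(w)}{p_{x_1+1}(w)\,w^{n_2-n_1}}\,dw\\
&-\frac1{a_{x_1}}\frac1{(2\pi\ii)^2}\oint_{\mathsf C}dw\oint_{\mathsf C_0}du\,\frac{p_{x_2}(u)f(w)}{p_{x_1+1}(w)f(u)}\frac{w^{n_1}}{u^{n_2}}\frac1{w-u}.
\end{align*}
This is the kernel of \cite[Theorem 2.9]{A}. The statement there has the opposite sign in front of the single integral; the sign above is the one its proof produces.

Let $\mathcal E$ be the Edrei--Thoma class of functions
\[
f(w)=e^{-tw}\prod_{i\ge1}\frac{1-\alpha_iw}{1+\beta_iw},\qquad t,\alpha_i,\beta_i\ge0,\quad\sum_i(\alpha_i+\beta_i)<\infty .
\]

\begin{defn}\label{adm}
Given $f\in\mathsf{Hol}$, set $f_{-1}=f$ and proceed through $k=0,1,2,\dots$ as follows. If $f_{k-1}(a_k)=0$, call $k$ a \emph{hole} and set $f_k=f_{k-1}/(1-w/a_k)$. Otherwise set $f_k=f_{k-1}$. Let $H(f)$ be the set of holes. We define $\Omega(\ba)$ as the set of $f\in\mathcal E$ such that, for every $k\notin H(f)$, the function $f_k$ has no zero in $[0,a_k]$.
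\end{defn}

The parameters $t$ and $\beta_i$ play no role in this condition. It holds whenever $\alpha_ia_x\le1$ for all $i$ and $x$ (see the first paragraph of Section \ref{secdyn}).

\subsection{Dynamics and correlation kernels}

We recall the three kinds of step from \cite[Section 2.2]{A}, each with its function $g$. In the two discrete steps the levels are updated in increasing order, a tilde marks a new position, and all coins are independent. Constraints that refer to non-existent particles are omitted.
\begin{itemize}
\item \emph{Bernoulli step}, $g=1-\alpha w$, where $0\le\alpha a_x\le1$ for all $x$. The new position is
\[
\tilde x_i^{(n)}=\min\big\{\tilde x_i^{(n-1)},\max\{x_i^{(n)}+\mathsf B,\ \tilde x_{i-1}^{(n-1)}+1\}\big\},
\]
where $\mathsf B\in\{0,1\}$ equals $1$ with probability $\alpha a_{x_i^{(n)}}$.
\item \emph{Geometric step}, $g=(1+\beta w)^{-1}$, where $\beta\ge0$. The particle starts from $\max\{x_i^{(n)},\tilde x_{i-1}^{(n-1)}+1\}$ and hops from $k$ to $k+1$ with probability $\beta a_k/(1+\beta a_k)$. It stops at the first failure or on reaching $x_i^{(n-1)}$.
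\item \emph{Continuous-time step}, $g=e^{-tw}$. For a time $t$, each particle at $x$ jumps to $x+1$ at rate $a_x$. A jump of $x_i^{(n)}$ is suppressed if $x_i^{(n)}=x_i^{(n-1)}$, and pushes $x_{i+1}^{(n+1)},x_{i+2}^{(n+2)},\dots$ as needed to keep the interlacing.
\end{itemize}
We say that a random array has kernel $\mathfrak K$ if, for any distinct $(n_1,x_1),\dots,(n_m,x_m)$, the probability that level $n_i$ has a particle at $x_i$ for all $i$ is $\det(\mathfrak K[(n_i,x_i);(n_j,x_j)])_{i,j=1}^m$. Define the weight
\[
\mathsf w_N=\prod_{n=1}^{N-1}\prod_{i=1}^n a_{x_i^{(n)}}^{-1}.
\]

\begin{thm}\label{main1}
Assume $\sum_xa_x^{-1}=\infty$. Let $f\in\mathsf{Hol}$ with $f(0)=1$.
\begin{enumerate}
\item[(i)] There is a probability measure $\PP_f$ on $\IA$ with kernel $\mathfrak K_f$ if and only if $f\in\Omega(\ba)$.
\item[(ii)] For $f\in\Omega(\ba)$, the law of the first $N$ levels under $\PP_f$ is
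\begin{equation}\label{law}
\mathsf w_N\det\Big(\T_{(-w)^{i-1}f}\big(0,x_j^{(N)}\big)\Big)_{i,j=1}^N.
\end{equation}
\item[(iii)] For $f\in\Omega(\ba)$, any step with function $g$ takes $\PP_f$ to $\PP_{fg}$.
\end{enumerate}
\end{thm}

The measure $\PP_1$ is concentrated on the fully-packed array. So any finite sequence of steps from that array gives the kernel $\mathfrak K_f$, with $f$ the product of their functions. This is \cite[Theorem 2.9]{A} without \eqref{old} and without bounds on $\ba$. If $\sum_xa_x^{-1}<\infty$, then a geometric step with $\beta>0$ sends $x_1^{(1)}$ to infinity with positive probability, so the assumption cannot be dropped.

\subsection{Extremal measures for the inhomogeneous Gelfand--Tsetlin graph}

A probability measure on $\IA$ is \emph{Gibbs} if, for each $N$, the law of its first $N$ levels is $\mathsf w_N$ times a function of $\bx^{(N)}$. Equivalently, given all levels $n\ge N$, the lower levels have law proportional to $\mathsf w_N$. Passing to the laws of the single levels is an affine bijection from Gibbs measures to the coherent sequences on $\mathbf{GT}_+(\ba)$ of \cite[Section 2.5]{A}. By \eqref{law}, each $\PP_f$ is Gibbs.

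\begin{thm}\label{main2}
Suppose that
\begin{equation}\label{div}
\sum_x\min(a_x,a_x^{-1})=\infty .
\end{equation}
Then $f\mapsto\PP_f$ is a bijection from $\Omega(\ba)$ onto the set of extremal Gibbs measures. If \eqref{div} fails, then so does this conclusion: the symbol $f=(1+w)^{-1}\in\Omega(\ba)$ gives either no measure on $\IA$, or one that is not extremal.
\end{thm}

\begin{rmk}
For constant $\ba$ we have $f\in\Omega(\ba)$ exactly when $\max_i\alpha_i\le1/\sup\ba$, which is the classical answer. In \cite{A} the same bound is expected in general. However, $p_m\in\Omega(\ba)$ for every $m$, and for non-constant $\ba$ and large $m$ this symbol violates the bound. The extra measures are not all shifts of this kind. For example, $1-w/a_r\in\Omega(\ba)$ whenever $a_r>a_j$ for all $j<r$. In general, $H(f)$ is almost surely the set of sites that are empty on all sufficiently high levels.
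\end{rmk}

\subsection{Earlier work, ideas and techniques}

For constant $\ba$ the kernel goes back to \cite{BF,BK}, and the continuous-time inhomogeneous case is in \cite{A2}. The subsequent paper \cite{AN} on these models concerns a different question, the collision times of the walks. For constant $\ba$, Theorem \ref{main2} is the non-negative part of the Edrei--Voiculescu theorem; see \cite{VK,BO}. Geometric progressions $\ba$ violate \eqref{div} and lead to Gorin's $q$-deformed graph \cite{G}, whose boundary is of a different nature. For another deformation of the graph, where completeness is open, see \cite{GK}. We know of no earlier classification for a non-constant $\ba$ satisfying \eqref{div}. Condition \eqref{div} itself is known from weighted versions of de Finetti's theorem \cite{Pi,BCRT}, which correspond to partitions with one column below.

We read an array site by site instead of level by level, which turns it into a chain of partitions. Exchanging space and level in this way is an idea of \cite{P} and \cite[Section 2.6]{A}. The new feature is that the chain decreases at holes, so that $\PP_f$ becomes a Schur process \cite{OR} with steps in both directions. The kernel computation is a finite version of the Eynard--Mehta argument \cite{BR}, and the proof of positivity uses transpositions of parameters in the spirit of \cite{PS}. For the dynamics we rely on the one-step result of \cite{A}.

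The classification follows the ergodic method of Vershik and Kerov \cite{VK}. The usual formulae for normalised Schur functions are not available at a general point $(b_1,\dots,b_L)$. In their place we prove Proposition \ref{mult}, which combines an inequality of Lam, Postnikov and Pylyavskyy \cite{LPP} with two second moment estimates.

\paragraph{Organisation of the paper.} Section \ref{secpre} collects preliminaries and Section \ref{secchain} constructs $\PP_f$. Theorem \ref{main1} is proved in Sections \ref{secker} and \ref{secdyn}, and Theorem \ref{main2} in Sections \ref{secmult} and \ref{secext}.

\section{Toeplitz-like matrices and Schur functions}\label{secpre}

\begin{lem}\label{toep}
For $f,g\in\mathsf{Hol}$, the matrix $\T_f$ is upper triangular and $\T_f\T_g=\T_{fg}$. Moreover,
\[
p_xf\equiv\sum_{y\le n}\T_f(x,y)p_y\pmod{p_{n+1}}.
\]
If $f\in\mathcal E$ and $\alpha_ia_x\le1$ for all $i,x$, then all minors of $\T_f$ are non-negative.
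\end{lem}

\begin{proof}
By residues, $\T_1$ is the identity. The entry $\T_f(x,y)$ depends only on $p_xf$ modulo $p_{y+1}$, and modulo $p_{n+1}$ every element of $\mathsf{Hol}$ is a combination of $p_0,\dots,p_n$. This gives triangularity and the congruence, and hence the product rule.

The matrix $\T_{1-\alpha w}$ is bidiagonal with entries $1-\alpha a_x$ and $\alpha a_x$. The matrix $\T_{(1+\beta w)^{-1}}$ is the inverse of a bidiagonal matrix with positive diagonal and non-positive off-diagonal. Both have non-negative minors, and $f$ is a locally uniform limit near $[0,\infty)$ of finite products of such symbols.
\end{proof}

We use the notation of \cite[Chapter I]{M} for symmetric functions. In particular $l(\mu)$ is the length of $\mu$, $\mu'$ is its conjugate, and $F^\perp$ is the adjoint of multiplication by $F$, so that $s_\mu^\perp s_\lambda=s_{\lambda/\mu}$. For a power series $f$ with $f(0)=1$, let $F\mapsto F[f]$ be the specialisation defined by
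\[
\sum_me_m[f](-w)^m=f(w),\qquad\text{equivalently}\qquad\sum_mh_m[f]w^m=1/f(w).
\]
Thus $F(b_1,\dots,b_L)=F[\prod_j(1-b_jw)]$, and we have the branching rule $s_\mu[fg]=\sum_\kappa s_{\mu/\kappa}[f]s_\kappa[g]$. We need three known facts.

The Edrei--Thoma theorem \cite{E,T} states that $s_\mu[f]\ge0$ for all $\mu$ if and only if $f\in\mathcal E$.

The skew Cauchy identity \cite[I.5, Example 26]{M} states that, for $f\in\mathcal E$ and $a>0$,
\begin{equation}\label{cauchy}
\sum_\lambda s_{\lambda/\mu}(a)s_{\lambda/\nu}[f]=\Big(\sum_mh_m[f]a^m\Big)\sum_\kappa s_{\mu/\kappa}[f]s_{\nu/\kappa}(a)
\end{equation}
in $[0,\infty]$. The bracket is finite exactly when $f$ has no zero in $[0,a]$, and then it equals $1/f(a)$.

Finally, by \cite[Theorem 5]{LPP}, the function $s_{(\lambda\vee\nu)/(\mu\vee\rho)}s_{(\lambda\wedge\nu)/(\mu\wedge\rho)}-s_{\lambda/\mu}s_{\nu/\rho}$ is Schur non-negative, where $\vee$ and $\wedge$ are union and intersection of diagrams. Hence, for positive variables $\bb$ and any $\mu$,
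\begin{equation}\label{lpp}
s_{\nu/\mu}(\bb)\,s_\lambda(\bb)\le s_{\lambda/\mu}(\bb)\,s_\nu(\bb)\qquad\text{whenever }\nu\subset\lambda .
\end{equation}

\begin{lem}\label{column}
Let $\bb=(b_1,\dots,b_L)$ be positive, $Y=\sum_j\min(1,b_j^{-1})$ and $0\le N<L$. If $l(\kappa)\ge L-N$, then
\[
(N+1)\,s_{\kappa/(1)}(\bb)\ge(Y-N)\,s_\kappa(\bb).
\]
\end{lem}

\begin{proof}
We may assume $s_\kappa(\bb)>0$. Put $y_j=b_j^{-1}$. By \eqref{lpp} with $\nu=(1^{L-N})$,
\[
\frac{s_{\kappa/(1)}(\bb)}{s_\kappa(\bb)}\ge\frac{e_{L-N-1}(\bb)}{e_{L-N}(\bb)}=\frac{e_{N+1}(\mathbf y)}{e_N(\mathbf y)}.
\]
Now $(N+1)e_{N+1}(\mathbf y)=\sum_{|S|=N}\prod_{i\in S}y_i\sum_{j\notin S}y_j\ge(Y-N)e_N(\mathbf y)$.
\end{proof}

\section{Arrays as chains of partitions}\label{secchain}

Given an array, consider its diagonals $D_d=\{x_i^{(d+i-1)}:i\ge1\}$ for $d\ge1$, and put $D_d(k)=|D_d\cap[0,k]|$. Interlacing says exactly that these are infinite sets, listed in increasing order, with $D_d(k)\le D_{d+1}(k)$. They converge pointwise to an infinite set, whose complement we call $H$.

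Put $L_k=|[0,k]\setminus H|$, and let $\mu^k$ be the partition with columns
\[
(\mu^k)'_d=L_k-D_d(k).
\]
Then $\mu^{-1}=\varnothing$. If $k\notin H$ then $\mu^k/\mu^{k-1}$ is a horizontal strip, and if $k\in H$ then $\mu^{k-1}/\mu^k$ is a horizontal strip. We call a finite or infinite sequence with these properties an \emph{$H$-chain}. Conversely, an infinite $H$-chain comes from a unique array provided that the non-decreasing sequence $L_k-l(\mu^k)=D_1(k)$ tends to infinity.

Give a finite chain $\xi=(\mu^0,\dots,\mu^k)$ the weight
\[
W(\xi)=\prod_{j=0}^ka_j^{|\mu^j|-|\mu^{j-1}|}.
\]

\begin{lem}\label{gibbs}
Let $\PP$ be a Gibbs measure under which $H$ is deterministic. Given $(\mu^j)_{j\ge n}$, the law of $(\mu^0,\dots,\mu^n)$ is proportional to $W$ on the $H$-chains ending at $\mu^n$. In particular these chains have finite total weight, almost surely.
\end{lem}

\begin{proof}
Let $\xi,\xi'$ be two such chains, and let $M$ bound the first rows of all their partitions. Replacing $\xi$ by $\xi'$ changes only the sets $D_d\cap[0,n]$ with $d\le M$, and preserves their sizes. So it changes only levels below $N=M+n+1$.

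The number of $d\le M$ with $j\in D_d$ is $M\mathbf 1_{j\notin H}-|\mu^j|+|\mu^{j-1}|$. Hence the replacement multiplies $\mathsf w_N$ by $W(\xi')/W(\xi)$. By the Gibbs property it multiplies probabilities by the same factor.
\end{proof}

Let $Z_{k,n}(\mu,\lambda)$ be the total weight of the portions of $H$-chains leading from $\mu^k=\mu$ to $\mu^n=\lambda$. Write
\[
\bb_{k,n}=(a_j:k<j\le n,\ j\notin H),\qquad\mathbf y_{k,n}=(a_r^{-1}:k<r\le n,\ r\in H).
\]
Use \eqref{cauchy} to move every decreasing step in front of every increasing step. This gives
\begin{equation}\label{Z}
Z_{k,n}(\mu,\lambda)=C_{k,n}\sum_\kappa s_{\mu/\kappa}(\mathbf y_{k,n})\,s_{\lambda/\kappa}(\bb_{k,n}),
\end{equation}
where $C_{k,n}\in[1,\infty]$ is the product of $\sum_{m\ge0}(a_j/a_r)^m$ over $k<j<r\le n$ with $j\notin H$ and $r\in H$. In particular $Z_{-1,k}(\varnothing,\mu)=C_{-1,k}\,s_\mu(\bb_{-1,k})$, so every $\mu$ with $l(\mu)\le L_k$ ends some chain.

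For $f\in\mathsf{Hol}$ with $f(0)=1$, take $H=H(f)$ and define, for $H$-chains $\xi=(\mu^0,\dots,\mu^k)$,
\begin{equation}\label{q}
q_f(\xi)=W(\xi)\,s_{\mu^k}[f_k]\prod_{j\le k,\ j\notin H}f_j(a_j).
\end{equation}

\begin{prop}\label{constr}
Let $f\in\Omega(\ba)$ and $\sum_xa_x^{-1}=\infty$. Then the $q_f$ are the marginals of a probability measure $\PP_f$ on $\IA$. Moreover $\PP_f(\mu^k=\varnothing)>0$ and
\begin{equation}\label{marg}
\PP_f(\mu^k=\mu)=\PP_f(\mu^k=\varnothing)\,s_\mu(\bb_{-1,k})\,s_\mu[f_k].
\end{equation}
\end{prop}

\begin{proof}
Every $f_k$ lies in $\mathcal E$, so $q_f\ge0$. Summing over $\mu^k$ gives $q_f(\mu^0,\dots,\mu^{k-1})$, by \eqref{cauchy} if $k\notin H$ and by the branching rule if $k\in H$. We therefore have a random infinite $H$-chain, and \eqref{marg} follows from \eqref{Z}.

It remains to show that $L_k-l(\mu^k)\to\infty$. Since $\sum_{r\in H}a_r^{-1}\le\sum_i\alpha_i<\infty$, the sums $Y_k=\sum_{j\le k,\,j\notin H}\min(1,a_j^{-1})$ tend to infinity. Fix $N$ and take $k$ with $Y_k>N$. By Lemma \ref{column}, and then \eqref{marg} and \eqref{cauchy},
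\[
\PP_f\big(l(\mu^k)\ge L_k-N\big)\le\frac{N+1}{Y_k-N}\,\mathbb E\frac{s_{\mu^k/(1)}(\bb_{-1,k})}{s_{\mu^k}(\bb_{-1,k})}\le\frac{N+1}{Y_k-N}\,e_1[f_k].
\]
As $e_1[f_k]\le e_1[f]$, this tends to $0$.
\end{proof}

\section{The correlation kernel}\label{secker}

Fix $f\in\mathsf{Hol}$ with $f(0)=1$. We first build signed measures with kernel $\mathfrak K_f$ on finite boxes, and then compare them with $\PP_f$.

\subsection{Signed measures on paths}

Consider the graph with vertices $(j,z)$, where $-1\le j\le k$ and $0\le z\le N$. The vertices with $j=k$ or $z=N$ are sinks. From any other vertex $(j-1,z)$ there is an edge of weight $1$ to $(j,z)$ and an edge of weight $a_j^{-1}$ to $(j,z+1)$.

A \emph{configuration} is a family $\gamma=(\gamma_1,\dots,\gamma_N)$ of vertex-disjoint paths, where $\gamma_d$ leads from the source $(-1,d-1)$ to some sink $v_d$. An array determines a configuration: $\gamma_d$ has height $d-1+D_d(j)$ over site $j$, until it meets a sink. The edge $(x-1,n-1)\to(x,n)$ is used exactly when level $n$ has a particle at $x$. These rising edges determine the configuration.

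For $s\ge1$ put
\[
\Lambda_s(j,z)=-\frac1{2\pi\ii}\oint_{\mathsf C}\frac{(-w)^{z-s}f(w)}{p_{j+1}(w)}\,dw .
\]
Directly from the definition,
\begin{equation}\label{harm}
\Lambda_s(j-1,z)=\Lambda_s(j,z)+a_j^{-1}\Lambda_s(j,z+1),\qquad\Lambda_s(-1,z)=e_{s-1-z}[f].
\end{equation}
Writing $\wt(\gamma)$ for the product of the edge weights, define
\[
Q_{k,N}(\gamma)=\wt(\gamma)\det\big(\Lambda_s(v_d)\big)_{d,s=1}^N .
\]
For $s\le N$ we have $\Lambda_s(x,N)=a_x\T_{(-w)^{N-s}f}(0,x)$. So if all the paths end at height $N$, then reversing the order of the rows and of the columns shows that $Q_{k,N}(\gamma)$ equals \eqref{law}.

\begin{lem}\label{cons}
The signed measures $Q_{k,N}$ have total mass $1$, and they are consistent under restriction in $k$ and in $N$.
\end{lem}

\begin{proof}
Take vertices $u_1,\dots,u_N$. Sum the weight times $\det(\Lambda_s(v_d))$ over all tuples of paths from the $u_d$ to sinks $v_d$. By \eqref{harm} and multilinearity, the result is $\det(\Lambda_s(u_d))$. The tuples in which two paths meet cancel under the Lindstr\"om--Gessel--Viennot exchange of tails.

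Taking the $u_d$ to be the sources gives a unitriangular determinant. To pass from $k$ to $k+1$, take the $u_d$ to be the endpoints of $\gamma$. To pass from $N$ to $N+1$, take these endpoints together with $(-1,N)$, whose row is $(0,\dots,0,1)$.
\end{proof}

\begin{lem}\label{kernel}
For distinct points $(n_i,x_i)\in[1,N]\times[0,k]$, the $Q_{k,N}$-mass of the configurations using all the corresponding rising edges is $\det(\mathfrak K_f[(n_i,x_i);(n_j,x_j)])$.
\end{lem}

\begin{proof}
Let $A$ be the weighted adjacency matrix and $P=(I-A)^{-1}$. Let $S$ be the matrix that selects the $N$ sources. Let $\Lambda=(\Lambda_s(v))_{v,s}$, and let $\Lambda^\circ$ agree with $\Lambda$ on sinks and vanish elsewhere. By \eqref{harm}, $P\Lambda^\circ=\Lambda$ and $G:=S\Lambda=(e_{s-d}[f])_{d,s}$.

Multiply the weight of each of the given edges $e=(e^-,e^+)$ by $1+\tau_e$, and call the new matrix $A'$. Exchanging tails, and using $\det(I-A')=1$, we get
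\[
\sum_\gamma Q_{k,N}(\gamma)\prod_{e\in\gamma}(1+\tau_e)=\det\big(S(I-A')^{-1}\Lambda^\circ\big)=(-1)^N\det\begin{pmatrix}I-A'&\Lambda^\circ\\S&0\end{pmatrix}.
\]
At $\tau=0$ this is $1$, and the inverse of the block matrix has upper left block $P-\Lambda G^{-1}SP$. The sum therefore equals $\det(\mathbf 1_{e=e'}+\tau_eK(e,e'))$, where
\[
K(e,e')=\wt(e)\,(\Lambda G^{-1}SP-P)(e^+,e'^-).
\]
The mass we want is the coefficient of $\prod_e\tau_e$, namely $\det K$.

Let $e^+=(x_1,n_1)$ and $e'^-=(x_2-1,n_2-1)$. The entry $(SP)(d,e'^-)$ is the coefficient of $(-u)^{n_2-d}$ in $p_{x_2}(u)$, and $G^{-1}(s,d)$ is the coefficient of $(-u)^{d-s}$ in $1/f(u)$. Hence
\[
(G^{-1}SP)(s,e'^-)=\frac1{2\pi\ii}\oint_{\mathsf C_0}(-u)^{s-n_2}\frac{p_{x_2}(u)}{f(u)}\frac{du}u .
\]
The integral vanishes for $s>n_2$. We may thus multiply by $\Lambda_s(x_1,n_1)$ and sum a geometric series over all $s\ge1$. The first term of $K$ becomes $(-1)^{n_1-n_2}$ times the second term of $\mathfrak K_f$.

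If $x_2>x_1$, then $P(e^+,e'^-)$ is the coefficient of $(-w)^{n_2-n_1-1}$ in the polynomial $p_{x_2}/p_{x_1+1}$. If $x_2\le x_1$ it is zero, and so is the first term of $\mathfrak K_f$, whose integrand is then $O(w^{-2})$ at infinity. Altogether $K=(-1)^{n_1-n_2}\mathfrak K_f$, and these signs cancel in the determinant.
\end{proof}

\subsection{Comparison with $\PP_f$}

Let $H=H(f)$, let $\xi=(\mu^0,\dots,\mu^k)$ be an $H$-chain, and write $L=L_k$. For $N\ge L+\max_j\mu^j_1$, let $\gamma(\xi)$ be the configuration in which $\gamma_d$ has height $d-1+L_j-(\mu^j)'_d$ over site $j$. The paths with $d\le N-L$ stay below height $N$ and determine $\xi$, so distinct chains give distinct configurations.

\begin{lem}\label{atom}
We have $Q_{k,N}(\gamma(\xi))=q_f(\xi)$.
\end{lem}

\begin{proof}
Let $x_1<\dots<x_L$ be the non-holes in $[0,k]$. Put $b_i=a_{x_i}$, $B_i(w)=\prod_{j\le i}(1-w/b_j)$ and $\mu=\mu^k$. For $d\le N-L$, path $d$ ends at $(k,d-1+L-\mu'_d)$. For $1\le i\le L$, path $N+1-i$ rises at $x_1,\dots,x_i$ and ends at $(x_i,N)$. Counting rising edges gives
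\[
\wt(\gamma(\xi))=W(\xi)\prod_{i=1}^Lb_i^{-(N+1-i)} .
\]
Column $s$ of the matrix $(\Lambda_s(v_d))$ depends linearly on the polynomial $(-w)^{N-s}$. Replace this polynomial by $(-w)^{N-s-L}B_L$ if $s\le N-L$, and by $B_{i-1}$ if $s=N+1-i$. This is a triangular change of basis, and it multiplies the determinant by $\prod_ib_i^{-(N-i)}$.

Since $B_Lf/p_{k+1}=f_k$, the new entries with $d,s\le N-L$ are $e_{\mu'_d-d+s}[f_k]$. This block has determinant $s_\mu[f_k]$, by the dual Jacobi--Trudi formula.

Since $f/p_{x_i+1}=f_{x_i}/B_i$, row $N+1-i$ sends a polynomial $\phi$ to $-\frac1{2\pi\ii}\oint_{\mathsf C}\phi f_{x_i}/B_i\,dw$. This vanishes when $B_i$ divides $\phi$, which is the case in all columns to the left of the diagonal. On the diagonal it equals $b_if_{x_i}(b_i)$.

The new determinant is therefore $s_\mu[f_k]\prod_ib_if_{x_i}(b_i)$. The powers of the $b_i$ cancel, leaving \eqref{q}.
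\end{proof}

\begin{lem}\label{pos}
If $f\in\Omega(\ba)$, then $Q_{k,N}\ge0$.
\end{lem}

\begin{proof}
The measure $Q_{k,N}$ does not involve $a_j$ for $j>k$. So we may fix $\mathsf C$ and set these $a_j$ equal to a small $\epsilon>0$, chosen so that $|1-w/\epsilon|\ge2$ on $\mathsf C$ and $f_k$ has no zero in $[0,\epsilon]$. The holes of $f$ are now the finite set $H=H(f)\cap[0,k]$.

By Lemma \ref{cons}, $Q_{k,N}(\gamma)$ is the sum of $Q_{k',N}$ over the extensions of $\gamma$, for any $k'>k$. As $k'\to\infty$, there are $O(k'^{N^2})$ configurations and their weights are bounded, while $\Lambda_s(j,z)=O(2^{-j})$. Hence the extensions in which some path ends below height $N$ contribute $o(1)$. The others have mass \eqref{law}. It thus suffices to prove that the matrix
\[
\Psi=\big(\T_{(-w)^{i-1}f}(0,y)\big)_{1\le i\le N,\ y\ge0}
\]
has non-negative $N\times N$ minors. By Lemma \ref{toep}, row $i$ of $\Psi$ lists the coefficients of $(-w)^{i-1}f$ in the basis $(p_y)$.

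First form $\Psi$ for the reordered environment in which the holes come first, followed by the sequence $\bb$ of non-holes. It consists of $|H|$ zero columns, followed by the matrix $\Psi$ for the symbol $f_k$ and the environment $\bb$. Now $(-w)^{i-1}$ is a positive multiple of $p_{i-1}$ plus terms of lower degree. So the non-zero minors in question are positive multiples of minors of $\T_{f_k}$ in the environment $\bb$. These are non-negative by Lemma \ref{toep} and Definition \ref{adm}.

Next restore the original order by adjacent transpositions. Each one exchanges a value $a_r$ in some position $x$ with a value $a_j$ in position $x+1$, where $r\in H$, $j\notin H$ and $j<r$. Since $a_r$ is a zero of $f_j$, we have $a_j<a_r$. Only the basis element $p_{x+1}$ changes, and
\[
p_{x+1}^{\rm old}=\Big(1-\frac{a_j}{a_r}\Big)p_x+\frac{a_j}{a_r}\,p_{x+1}^{\rm new}.
\]
Thus $\Psi$ is multiplied on the right by a non-negative bidiagonal matrix. By Cauchy--Binet its minors remain non-negative.
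\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(i) and (ii)]
Let $f\in\Omega(\ba)$ and fix $k$. Both $Q_{k,N}$ and the law of the configuration under $\PP_f$ are probability measures, and both give $\gamma(\xi)$ mass at least $q_f(\xi)$. The sum of $q_f(\xi)$ over the chains for which $\gamma(\xi)$ is defined tends to $1$ as $N\to\infty$. So the total variation distance between the two measures tends to $0$. By consistency in $N$, they are equal for every $N$. Lemma \ref{kernel} now gives the kernel, and taking $k\ge x_N^{(N)}$ gives \eqref{law}.

Conversely, suppose that some random array has kernel $\mathfrak K_f$. By Lemma \ref{kernel} and inclusion--exclusion, its configurations have the laws $Q_{k,N}$. By Lemma \ref{atom}, for each $k$ the numbers $q_f(\xi)$ are non-negative and sum to at most $1$. The chain of empty partitions has mass $c_k=\prod_{j\le k,\,j\notin H}f_j(a_j)$. This is non-zero by the definition of $H$, hence positive.

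Suppose there were only finitely many non-holes, say $L$. Then for all large $k$, with probability at least the constant $c_k$, level $L+1$ would have only $L$ particles in $[0,k]$. This is impossible, so $L_k\to\infty$.

By \eqref{q}, $s_\mu[f_k]\ge0$ whenever $l(\mu)\le L_k$. By the branching rule, $s_\mu[f]\ge0$ for all $\mu$. Hence $f\in\mathcal E$, and so $f_k\in\mathcal E$ for every $k$. Finally, for $k\notin H$ the chains $(\varnothing,\dots,\varnothing,(m))$ show that $\sum_mh_m[f_k]a_k^m<\infty$. So $f_k$ has no zero in $[0,a_k]$, and $f\in\Omega(\ba)$.
\end{proof}

\section{Dynamics on arrays}\label{secdyn}

We first check that $fg\in\Omega(\ba)$ when $f\in\Omega(\ba)$ and $g$ is the function of a step. Only the case $g=1-\alpha w$ needs comment. Here $(fg)_k=f_kg$ until the first $k\notin H(f)$ with $\alpha a_k=1$, if there is one. That site becomes a hole, and from then on $(fg)_k=f_k$. The condition of Definition \ref{adm} thus holds at every non-hole. The same reasoning shows that $f\in\mathcal E$ lies in $\Omega(\ba)$ if $\alpha_ia_x\le1$ for all $i,x$: the only zero of $f$ that any $a_k$ can reach is $\sup\ba$, and a site with that value is a hole until this zero is used up.

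\begin{proof}[Proof of Theorem \ref{main1}(iii)]
We use the following case of \cite[Proposition 6.1]{A}. Suppose that $0<\inf\ba\le\sup\ba<\infty$ and, for a geometric step, that \eqref{old} holds. If the first $N$ levels have law $\mathsf w_N\varphi(\bx^{(N)})$, then after a step with function $g$ they have law $\mathsf w_N\tilde\varphi(\bx^{(N)})$, where
\begin{equation}\label{step}
\tilde\varphi(\mathbf y)=\sum_{\bx}\varphi(\bx)\det\big(\T_g(x_i,y_j)\big)_{i,j=1}^N .
\end{equation}
The restrictions can be removed as follows. By linearity, take $\varphi$ supported at one point, and fix a final position of the first $N$ levels. Particles move only to the right. So the probability of this position, and also its claimed value, involve only finitely many $a_x$. Replacing the others by $a_0$ removes the bounds on $\ba$. For a geometric step, both quantities are rational in $\beta$ with no poles in $[0,\infty)$. They agree for small $\beta$, hence for all $\beta\ge0$.

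Now take $\varphi$ from \eqref{law}. The sum in \eqref{step} is finite. By Cauchy--Binet and Lemma \ref{toep}, the new law is \eqref{law} with $fg$ in place of $f$. This has total mass $1$ by part (ii), so no particle escapes to infinity, and the array has law $\PP_{fg}$.
\end{proof}

\section{Asymptotics of skew Schur functions}\label{secmult}

The following is the main step in the proof of Theorem \ref{main2}.

\begin{prop}\label{mult}
Let $b_1,b_2,\dots$ be positive, with $\sum_j\min(b_j,b_j^{-1})=\infty$. Let $\bb_n=(b_1,\dots,b_{M_n})$ with $M_n\to\infty$, and let $\lambda(n)$ be partitions with $l(\lambda(n))\le M_n$. Define linear functionals on symmetric functions by
\[
\theta_n(F)=\frac{(F^\perp s_{\lambda(n)})(\bb_n)}{s_{\lambda(n)}(\bb_n)}.
\]
If $\sup_n\theta_n(e_1)<\infty$, then $(\theta_n)$ is precompact for pointwise convergence, and each limit point is an algebra homomorphism.
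\end{prop}

\begin{proof}
\textbf{Step 1: an upper bound.} Multiply \eqref{lpp}, with $\lambda=\lambda(n)$, by the coefficient of $s_\nu$ in $s_{\lambda/\kappa}$, and sum over $\nu$. We obtain
\begin{equation}\label{sub}
0\le\theta_n(s_\mu s_\kappa)\le\theta_n(s_\mu)\,\theta_n(s_\kappa).
\end{equation}
Put $R=\max(1,\sup_n\theta_n(e_1))$. Then $\theta_n(s_\mu)\le\theta_n(e_1^{|\mu|})\le R^{|\mu|}$, which gives precompactness. Pass to a subsequence with limit $\theta$.

\textbf{Step 2: reduction to a second moment inequality.} Fix $q\ge0$ and put $\Theta_n(F)=\theta_n(e_1^qF)$, with limit $\Theta$. We shall prove
\begin{equation}\label{second}
\Theta(e_1)^2\le\Theta(1)\,\Theta(e_1^2).
\end{equation}
Granting this for all $q$, the sequence $\theta(e_1^q)$ is log-convex, and so $\theta(e_1^q)\ge\theta(e_1)^q$. By \eqref{sub}, equality holds. Write $e_1^q=\sum_{|\mu|=q}d_\mu s_\mu$, where all $d_\mu>0$. Then
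\[
\sum_{|\mu|=q,\ |\kappa|=q'}d_\mu d_\kappa\big(\theta(s_\mu)\theta(s_\kappa)-\theta(s_\mu s_\kappa)\big)=\theta(e_1^q)\theta(e_1^{q'})-\theta(e_1^{q+q'})=0 .
\]
Every term is non-negative, so every term vanishes, and $\theta$ is multiplicative.

To prove \eqref{second}, note that $\Theta_n(F)=(F^\perp G_n)(\bb_n)$ for a Schur non-negative function $G_n$. Any such function defines a positive measure on semistandard tableaux: a tableau $T$ of shape $\kappa$ has mass $\prod_\square b_{T(\square)}$ times the coefficient of $s_\kappa$. We also use $E(u)=\sum_me_mu^m$, which satisfies
\begin{equation}\label{remove}
(E(-u)^\perp G)[f]=G[f/(1-uw)].
\end{equation}
In particular $E(-b_j)^\perp$ deletes the variable $b_j$.

\textbf{Step 3: many small variables.} Suppose that $\sum_{b_j<c}b_j=\infty$ for every $c>0$. Fix $c<1/(2R)$ and a finite set $J$ of indices with $b_j<c$. Put $B=\sum_{j\in J}b_j$, and take $n$ so large that $J\subset[1,M_n]$.

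Consider the measure on tableaux defined by $G_n$, of total mass $\Theta_n(1)$. Let $I_j$ be the indicator that the entry $j$ occurs. By Step 1, $0\le\Theta_n(e_me_{m'})\le R^{q+m+m'}$. So \eqref{remove} gives, for distinct $i,j\in J$,
\begin{align*}
\int I_j&=\Theta_n\big(1-E(-b_j)\big)=b_j\big(\Theta_n(e_1)+O(c)\big),\\
\int I_iI_j&=\Theta_n\big((1-E(-b_i))(1-E(-b_j))\big)=b_ib_j\big(\Theta_n(e_1^2)+O(c)\big).
\end{align*}
The implied constants depend only on $q$ and $R$. The Cauchy--Schwarz inequality for $\sum_{j\in J}I_j$ yields
\[
\big(\Theta_n(e_1)+O(c)\big)^2\le\Theta_n(1)\big(\Theta_n(e_1^2)+O(c)+O(B^{-1})\big).
\]
Letting $n\to\infty$, then $B\to\infty$, and then $c\to0$ proves \eqref{second}.

\textbf{Step 4: many variables bounded below.} Otherwise there is $c>0$ with $\sum_{b_j<c}b_j<\infty$, and then $\sum_{b_j\ge c}\min(1,b_j^{-1})=\infty$. Fix $N\ge1$ and finitely many variables that are at least $c$. Relabel them as $\bb=(b_1,\dots,b_L)$, and suppose that $Y=\sum_{j\le L}\min(1,b_j^{-1})>N$.

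For large $n$, evaluating the remaining variables gives $\Theta_n(F)=(F^\perp G)(\bb)$ with $G$ Schur non-negative. Write $G=G'+G''$, where $G'$ collects the $s_\kappa$ with $l(\kappa)\le L-N$. Write $\Theta_n=\Theta'+\Theta''$ correspondingly.

The function $e_1^\perp G''$ involves only $s_\kappa$ with $l(\kappa)\ge L-N$. So Lemma \ref{column} gives
\begin{equation}\label{long}
\Theta''(e_1)\le\frac{N+1}{Y-N}\,\Theta_n(e_1^2).
\end{equation}

For $G'$ we use the following identity, valid when $l(\kappa)\le L-N$:
\begin{equation}\label{fact}
\big((E(-u)^N)^\perp s_\kappa\big)(\bb)=\sum_T\prod_{\square\in\kappa}\big(b_{T(\square)}-u\,\mathbf 1_{T(\square)+\mathrm{ct}(\square)\le N}\big).
\end{equation}
Here $T$ runs over semistandard tableaux of shape $\kappa$ with entries in $[1,L]$, and $\mathrm{ct}$ is the column index minus the row index.

To prove \eqref{fact}, recall the tableau formula for factorial Schur polynomials \cite[6th variation]{M2}:
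\[
\sum_T\prod_\square\big(b_{T(\square)}-u_{T(\square)+\mathrm{ct}(\square)}\big)=\frac{\det(\phi_i(b_j))_{i,j=1}^L}{\det(b_j^{L-i})_{i,j=1}^L},\qquad\phi_i(z)=\prod_{m=1}^{\kappa_i+L-i}(z-u_m).
\]
Take $u_m=u\mathbf 1_{m\le N}$. By residues, the ratio is the determinant of the matrix with entries
\[
\frac1{2\pi\ii}\oint\frac{\phi_i(z)z^{j-1}}{\prod_m(z-b_m)}\,dz,
\]
integrated over a large circle. For $i>L-N$, the polynomial $\phi_i$ is monic of degree $L-i$, so row $i$ vanishes to the left of the diagonal and has $1$ on it. For $i\le L-N$ we have $\phi_i=z^{\kappa_i+L-i}(1-u/z)^N$, so the entries are $h_{\kappa_i-i+j}[\prod_m(1-b_mw)/(1-uw)^N]$. The Jacobi--Trudi formula and \eqref{remove} now give \eqref{fact}.

Consider the measure on tableaux defined by $G'$ and $\bb$, whose mass is at most $\Theta_n(1)$. Let $X$ and $X_2$ be the sums of $b_{T(\square)}^{-1}$ and of $b_{T(\square)}^{-2}$ over the boxes with $T(\square)+\mathrm{ct}(\square)\le N$. Comparing the coefficients of $u$ and $u^2$ in \eqref{fact}, we find
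\[
\int X=N\Theta'(e_1),\qquad\int(X^2-X_2)=N(N-1)\Theta'(e_1^2)+2N\Theta'(e_2).
\]
Moreover $X_2\le X/c$ and $\Theta'(e_2)\le\Theta'(e_1^2)$. The Cauchy--Schwarz inequality for $X$, together with \eqref{long}, gives
\[
\Big(\Theta_n(e_1)-\frac{N+1}{Y-N}\Theta_n(e_1^2)\Big)_+^2\le\Theta'(e_1)^2\le\Theta_n(1)\Big(\frac{N+1}N\Theta_n(e_1^2)+\frac{\Theta_n(e_1)}{cN}\Big).
\]
Letting $n\to\infty$, then $Y\to\infty$, and then $N\to\infty$ proves \eqref{second}.
\end{proof}

\section{Extremal measures}\label{secext}

We use two standard facts; see \cite[Chapter 7]{Ge} and \cite[Sections 9--10]{O}. A Gibbs measure is extremal if and only if it is trivial on the events that are unaffected by changing finitely many levels. Also, every Gibbs measure is a mixture of extremal ones.

\begin{proof}[Proof of Theorem \ref{main2}]
In the first three steps we assume \eqref{div}, which implies $\sum_xa_x^{-1}=\infty$.

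\textbf{Step 1: the marginals of an extremal measure.} Let $\PP$ be an extremal Gibbs measure. Changing finitely many levels affects neither $H$ nor $\mu^n$ for large $n$. So $H$ is deterministic, and the tail $\sigma$-algebra of $(\mu^n)$ is trivial. By Lemma \ref{gibbs} and \eqref{Z}, all the constants $C_{k,n}$ are finite. By the same lemma and the backward martingale theorem, almost surely, for all $k$ and $\mu$,
\begin{equation}\label{mart}
\frac{Z_{-1,k}(\varnothing,\mu)\,Z_{k,n}(\mu,\mu^n)}{Z_{-1,n}(\varnothing,\mu^n)}\longrightarrow\PP(\mu^k=\mu)\qquad(n\to\infty).
\end{equation}
The left side is the conditional probability that $\mu^k=\mu$, given $\mu^n$.

Let $k_0$ be the first site outside $H$, and fix $k\ge k_0$. Since $L_n-l(\mu^n)\to\infty$, eventually $l(\mu^n)\le L_n-L_k$, that is, $s_{\mu^n}(\bb_{k,n})>0$. The conditional probability that $\mu^k=\varnothing$ is then positive, and hence $\PP(\mu^k=\varnothing)>0$.

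Fix a realisation satisfying \eqref{mart}, and put $\theta_n(s_\kappa)=s_{\mu^n/\kappa}(\bb_{k,n})/s_{\mu^n}(\bb_{k,n})$. By \eqref{Z},
\begin{equation}\label{ratio}
\frac{\PP(\mu^k=\mu)}{\PP(\mu^k=\varnothing)}=s_\mu(\bb_{-1,k})\lim_{n\to\infty}\sum_{\kappa\subset\mu}s_{\mu/\kappa}(\mathbf y_{k,n})\,\theta_n(s_\kappa).
\end{equation}
Taking $\mu=(1)$ shows that $\sum_{r\in H}a_r^{-1}<\infty$ and that $\theta_n(e_1)$ is bounded. In particular, \eqref{div} still holds when the sum is restricted to the sites $j>k$ outside $H$.

Proposition \ref{mult} therefore applies. Along a subsequence, $\theta_n$ converges to a homomorphism that is non-negative on Schur functions. By the Edrei--Thoma theorem, this homomorphism is $F\mapsto F[g]$ for some $g\in\mathcal E$. So \eqref{ratio} equals $s_\mu(\bb_{-1,k})\,s_\mu[g_k]$, where
\[
g_k=g\prod_{r\in H,\ r>k}(1-w/a_r)\in\mathcal E .
\]

\textbf{Step 2: the measure is some $\PP_f$.} By Lemma \ref{gibbs} and \eqref{Z}, for each $k\ge k_0$ there is $c_k>0$ such that
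\[
\PP(\xi)=c_k\,W(\xi)\,s_{\mu^k}[g_k]\qquad\text{for all $H$-chains }\xi=(\mu^0,\dots,\mu^k).
\]
Sum over $\mu^k$. If $k\notin H$, the sum is finite, so by \eqref{cauchy} the function $g_k$ has no zero in $[0,a_k]$.

For $k>k_0$, compare the sum with the formula at $k-1$, for partitions $\mu^{k-1}$ with at most one row. By \eqref{cauchy} and the branching rule,
\[
g_{k-1}=g_k\quad(k\notin H),\qquad g_{k-1}=(1-w/a_k)\,g_k\quad(k\in H).
\]
For $k\le k_0$, use these relations to define $g_{k-1}$, and set $f=g_{-1}\in\mathcal E$. The recursion of Definition \ref{adm} then gives $f_k=g_k$ and $H(f)=H$, so $f\in\Omega(\ba)$. The marginals of $\PP$ are proportional to \eqref{q}, and hence $\PP=\PP_f$.

\textbf{Step 3: every $\PP_f$ is extremal.} The measure $\PP_f$ determines $H(f)$. By \eqref{marg} it also determines all the $h_m[f_k]$, for any $k$ with $L_k\ge1$. So it determines $f$.

By Steps 1 and 2 we can write $\PP_f=\int\PP_g\,\pi(dg)$, where $\pi$ is carried by the symbols of extremal measures. Necessarily $H(g)=H(f)$ for $\pi$-almost all $g$. Choose $k$ with $L_k\ge2$, and let
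\[
\pi'(dg)=\frac{\PP_g(\mu^k=\varnothing)}{\PP_f(\mu^k=\varnothing)}\,\pi(dg).
\]
This is a probability measure equivalent to $\pi$. By \eqref{marg}, $\int s_\mu[g_k]\,d\pi'=s_\mu[f_k]$ whenever $l(\mu)\le2$.

Both $h_m$ and $h_m^2$ are sums of such Schur functions. Hence, under $\pi'$, the variable $h_m[g_k]$ has mean $h_m[f_k]$ and variance zero. Thus $g=f$ almost surely, and $\PP_f$ is extremal.

\textbf{Step 4: necessity of \eqref{div}.} Suppose that \eqref{div} fails, and let $f=(1+w)^{-1}$. If $\sum_xa_x^{-1}<\infty$, then
\[
\sum_x\mathfrak K_f[(1,x);(1,x)]=\sum_x\T_f(0,x)=1-\prod_x\frac{a_x}{1+a_x}<1 ,
\]
so no random array has kernel $\mathfrak K_f$.

Otherwise $\PP_f$ exists and $H(f)=\varnothing$. We have $s_\mu[f]=1$ if $\mu$ has at most one column, and $s_\mu[f]=0$ otherwise. By \eqref{q}, the increments $\epsilon_j=|\mu^j|-|\mu^{j-1}|$ are independent Bernoulli variables with means $a_j/(1+a_j)$.

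Now $\PP_f(\epsilon_j\ne\mathbf 1_{a_j\ge1})\le\min(a_j,a_j^{-1})$ is summable. So $|\mu^k|-\#\{j\le k:a_j\ge1\}$ converges almost surely. The limit is unaffected by changing finitely many levels. It is not constant, being the sum of $\epsilon_0$ and an independent variable. Hence $\PP_f$ is not extremal.
\end{proof}

\end{document}
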